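\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{convention}{Convention}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ti}{\overset{T_i}{\longmapsto}}
\newcommand{\Tj}{\overset{T_j}{\longmapsto}}

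\title[Braid symmetries: an elementary construction]{An elementary construction of the braid symmetries on bosonic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kashiwara, Kim, Oh and Park that the braid group acts on the bosonic extension $\hA$ of any symmetrizable type. The proof works directly with the presentation of $\hA$, and uses neither Lusztig's symmetries nor any structure theory of quantum groups. Its main step is to invert one generator and take extreme eigencomponents for conjugation by it. This gives both the $q$-Serre relations and a formula from which the braid relations follow.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\g$ be a symmetrizable Kac--Moody algebra with index set $I$. Lusztig's symmetries $\mathsf S_i$ $(i\in I)$ define an action of the braid group on $U_q(\g)$ (\cite{Lus}), but they do not preserve the negative half $U_q^-(\g)$. The \emph{bosonic extension} $\hA$ consists of one copy of $U_q^-(\g)$ for each $m\in\Z$, with generators $f_{i,m}$, the copies being glued by $q$-boson relations. On this larger algebra the $\mathsf S_i$ have counterparts $T_i$ which are automorphisms. Our aim is to construct them from the defining relations alone.

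The algebra $\hA$ first appeared, in simply-laced finite type, as a quantum Grothendieck ring (\cite{HL}), and it was defined in general in \cite{KKOP24a}. In finite type the automorphisms $T_i$ were found in \cite{KKOP21,JLO}; see \cite{Con} for a version on semi-derived Hall algebras. For arbitrary $\g$, their existence and the braid relations form the main theorem of Kashiwara, Kim, Oh and Park \cite[Theorem 3.1]{KKOP24b}, on which later work such as \cite{KKOP25,Bi} relies. Their proof identifies two consecutive copies in $\hA$ with a subquotient of $U_q(\g)$, by means of the triangular decompositions of both algebras. It then imports the $q$-Serre relations, the inverse and the braid relations from Lusztig's theorems on the $\mathsf S_i$, and checks the $q$-boson relations by three further calculations.

\medskip
We prove the same theorem (Theorem~\ref{thm:main}) without these inputs. The only facts that we quote are the $q$-binomial theorem and the existence of Ore localizations. There are two steps.
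\begin{enumerate}[(1)]
\item We construct $T_i$ on a single copy, together with a formula that is valid for \emph{every} element related to the $f_{i,m}$ in the way that a generator $f_{j,0}$ $(j\neq i)$ is (Proposition~\ref{prop:key}).
\item We deduce the theorem. The $q$-Serre relations and the inverse require no further calculation, the $q$-boson relations require one, and the braid relations reduce to a short table in rank two.
\end{enumerate}

The idea of (1) is as follows. Iterated left and right $q$-commutators with $u=f_{i,0}$ generate two subalgebras $K$ and $K'$, and $T_i$ should map $K'$ to $K$. Once $u$ is inverted, conjugation by $u$ is diagonalizable. Its eigenvalues are bounded in terms of the weight, on one side for $K$ and on the other side for $K'$. Taking the extreme eigencomponent is therefore multiplicative on each subalgebra, and the map $K'\to K$ is obtained by matching these components. No relation has to be verified.

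Several ingredients have precedents. The strings of $q$-commutators and the rank two table are those of \cite[\S37.2, \S39.2]{Lus}. The closest result to Proposition~\ref{prop:key} is due to Berenstein and Greenstein \cite[\S3]{BG}, who obtain the corresponding formula for Lusztig's symmetries from the representation theory of $U_q(\mathfrak{sl}_2)$. The map $\pi$ below is a form of Cauchon's deleting derivations homomorphism \cite{Cau}. Proving a braid relation by conjugating one rank one symmetry into another is the classical method for lifts of simple reflections (\cite[\S9.3]{Spr}). What we add is the construction by matching eigencomponents, and the resulting proof inside $\hA$.

\medskip
Section~\ref{sec:prelim} fixes the notation. Step (1) is carried out in Section~\ref{sec:one}, and step (2) in Section~\ref{sec:braid}.

\begin{convention}
Algebras and their homomorphisms are unital and defined over $\bfk=\Q(q^{1/2})$. A formula that involves the weight of an element is stated for homogeneous elements and extended linearly.
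\end{convention}

\section{Preliminaries}\label{sec:prelim}

In this section we recall the presentation of $\hA$ and rewrite it in terms of $q$-commutators.

\subsection{Bosonic extensions}
Let $(c_{i,j})_{i,j\in I}$ be a generalized Cartan matrix, and let $d_i\in\Z_{>0}$ satisfy $d_ic_{i,j}=d_jc_{j,i}$. The root lattice $\bigoplus_i\Z\al_i$ carries the form $(\al_i,\al_j)=d_ic_{i,j}$, which is invariant under the reflections $s_i\beta=\beta-\langle h_i,\beta\rangle\al_i$, where $\langle h_i,\beta\rangle=(\al_i,\beta)/d_i$. Put
\[
q_i=q^{d_i},\qquad \ep_i=(q_i^{-1}-q_i)^{-1},\qquad [a]_i=\ep_i(q_i^{-a}-q_i^{a}),\qquad [a]_i!=[1]_i\cdots[a]_i .
\]
The algebra $\hA$ is generated by $f_{i,m}$ $(i\in I,\ m\in\Z)$. We use the rescaled generators
\[
F_{i,m}=q_i^{1/2}(1-q_i^2)^{-1}f_{i,m},\qquad F_{i,m}^{(r)}=F_{i,m}^r/[r]_i!\,,
\]
and we set $\wt F_{i,m}=(-1)^{m+1}\al_i$ and $[x,y]_q=xy-q^{-(\wt x,\wt y)}yx$. The defining relations of $\hA$ are the following homogeneous \emph{$q$-Serre} and \emph{$q$-boson relations}:
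\begin{align}
\sum_{r+s=1-c_{i,j}}(-1)^sF_{i,m}^{(r)}F_{j,m}F_{i,m}^{(s)}&=0&&(i\ne j),\label{eq:serre}\\
[F_{j,m},F_{k,p}]_q&=\delta_{j,k}\,\delta_{p,m+1}\,\ep_j&&(m<p).\label{eq:boson}
\end{align}
They show that $\hA$ has an automorphism $\Sigma\colon F_{j,m}\mapsto F_{j,m+1}$ and an anti-involution $\star\colon F_{j,m}\mapsto F_{j,-m}$. The first preserves $q$-commutators and the second reverses them. Let $\hA[m]$ be the subalgebra generated by the $F_{j,m}$ $(j\in I)$.

\subsection{$q$-commutators}
Expanding both sides gives the Leibniz rules
\begin{equation}\label{eq:leibniz}
\begin{aligned}
{}[x,yz]_q&=[x,y]_q\,z+q^{-(\wt x,\wt y)}\,y\,[x,z]_q,\\
{}[xy,z]_q&=x\,[y,z]_q+q^{-(\wt y,\wt z)}\,[x,z]_q\,y .
\end{aligned}
\end{equation}
They have the following consequences:
\begin{align}
&[[x,y]_q,z]_q=[x,[y,z]_q]_q&&\text{if }[x,z]_q=0,\label{eq:jacobi}\\
&[\hA[m],\hA[p]]_q=0&&\text{if }p\ge m+2,\label{eq:far}\\
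&[F_{i,m},F_{i,m+1}^{\,a}]_q=\ep_i\,q_i^{a-1}[a]_i\,F_{i,m+1}^{\,a-1}&&\text{if }a\ge1.\label{eq:power}
\end{align}

\section{Reflection of one copy}\label{sec:one}

In this section we construct the restriction of $T_i$ to $B=\hA[0]$. We fix $i\in I$ and write
\[
v=q_i,\quad \ep=\ep_i,\quad [a]=[a]_i,\quad u=F_{i,0},\quad u_\pm=F_{i,\pm1},\quad n(x)=\langle h_i,\wt x\rangle .
\]

\subsection{Admissible elements}
Let $L$ and $R$ denote left and right multiplication by $u$. Put
\[
Dx=[u,x]_q=ux-v^{n(x)}xu,\qquad D'x=[x,u]_q=xu-v^{n(x)}ux,
\]
and $D^{(r)}=D^r/[r]!$, $D'^{(r)}=D'^{\,r}/[r]!$. Both operators lower $n(x)$ by $2$. Hence, with $n=n(x)$,
\begin{equation}\label{eq:product}
D^rx=\prod_{a=0}^{r-1}(L-v^{n-2a}R)\,x,\qquad D'^{\,r}x=\prod_{a=0}^{r-1}(R-v^{n-2a}L)\,x .
\end{equation}
For $n\ge0$, the $q$-binomial theorem gives
\begin{equation}\label{eq:gauss}
\begin{aligned}
D^{(n)}x&=\sum_{r+s=n}(-v)^su^{(r)}xu^{(s)},\\
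D^{(n+1)}x&=\sum_{r+s=n+1}(-1)^su^{(r)}xu^{(s)}=(-1)^{n+1}D'^{(n+1)}x .
\end{aligned}
\end{equation}

\begin{definition}
A homogeneous element $y\in B$ is \emph{$i$-admissible}, or simply \emph{admissible}, if
\[
n(y)\ge0,\qquad [u_-,y]_q=[y,u_+]_q=0,\qquad D^{n(y)+1}y=0 .
\]
For such $y$ we set $y_r=D^{(r)}y$ and $y_r'=D'^{(r)}y$ for $r\geq0$, and $y_{-1}=0$. Let $K$ (resp.\ $K'$) be the subalgebra of $B$ generated by all $y_r$ (resp.\ $y'_r$) with $y$ admissible.
\end{definition}

By the defining relations, $F_{j,0}$ is admissible for $j\ne i$, with $n(F_{j,0})=-c_{i,j}$. By \eqref{eq:gauss}, we have $y_r=y'_r=0$ for $r>n(y)$, and $\star$ preserves admissibility. Thus $K'=K^\star$. By \eqref{eq:leibniz}, $D$ preserves $K$ and is locally nilpotent on it.

\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}[{\rm(i)}]
\item If $y$ is admissible, then $[u_-,y_r]_q=0$ and $[y_r,u_+]_q=[n(y)-r+1]\,y_{r-1}$.
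\item The powers $u^a$ $(a\ge0)$ form a basis of $B$ as a left $K$-module, and also as a right $K'$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) From \eqref{eq:leibniz} and $[u_-,u]_q=[u,u_+]_q=\ep$ we get
\[
[u_-,Dx]_q=v^2u\,[u_-,x]_q-v^{n(x)}[u_-,x]_q\,u,\qquad [Dx,u_+]_q=D[x,u_+]_q+[n(x)]\,x .
\]
Both claims follow by induction on $r$, since $[r][n-r+1]+[n-2r]=[r+1][n-r]$.

(ii) For $x\in K$ we have $ux=v^{n(x)}xu+Dx$. So $\sum_aKu^a$ is stable under left multiplication by $u$ and by $K$, and it therefore equals $B$. By (i), $[u_-,K]_q=0$. Hence, by \eqref{eq:power}, the operator $[u_-,\cdot\,]_q$ sends $xu^a$ to $\ep v^{a-1-n(x)}[a]\,xu^{a-1}$. Applying it $d$ times to a homogeneous relation $\sum_{a\le d}x_au^a=0$ with $x_a\in K$ gives $x_d=0$. This proves the first claim, and $\star$ gives the second.
\end{proof}

\subsection{Extreme eigencomponents}
By Lemma~\ref{lem:basic}\,(ii), $u$ is neither a left nor a right zero divisor in $B$. If $x\in K$, then $D^Nx=0$ for large $N$, and so $u^Nx\in Bu$. Thus every $b\in B$ satisfies $u^Nb\in Bu$ for some $N$, and the powers of $u$ form a left Ore set of regular elements. By Ore's theorem (\cite[Chapter 6]{GW}), $B$ embeds in the ring of fractions $\calL=B[u^{-1}]$, which inherits the weight grading. For $e\in\Z$ put
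\[
\calL^e=\{z\in\calL\mid uzu^{-1}=v^ez\}.
\]
The sum of these eigenspaces is direct, and $\calL^e\calL^{e'}\subset\calL^{e+e'}$. For $x$ in their sum, we write $x_{[e]}$ for its component in $\calL^e$.

\begin{proposition}\label{prop:key}
There is an algebra homomorphism $\tau\colon B\to\hA$ such that $\tau(u)=u_+$ and
\begin{equation}\label{eq:key}
\tau(y'_r)=y_{n(y)-r}\qquad\text{for every admissible $y$ and $0\le r\le n(y)$.}
\end{equation}
In particular, $\tau(y)=D^{(n(y))}y$ for every admissible $y$.
\end{proposition}

\begin{proof}
For $a\in\Z$ set $g_a=v^{a(a+1)/2}(u/\ep)^a\in\calL$. Since $g_ag_b=v^{-ab}g_{a+b}$, we have
\begin{equation}\label{eq:g}
g_a\,z\,g_b=g_{a+b}\,z\qquad\text{for }z\in\calL^{-a}.
\end{equation}

\smallskip\noindent
(a) \emph{The generators.} Let $y$ be admissible and $n=n(y)$. By \eqref{eq:product}, the condition $D^{n+1}y=0$ says that $y$ is killed by $\prod_{s=0}^n(LR^{-1}-v^{n-2s})$. Hence $y=z_0+\dots+z_n$, where $z_s\in\calL^{n-2s}$ has the same weight as $y$. Again by \eqref{eq:product},
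\[
D^rz_s=\prod_{a=0}^{r-1}\bigl(1-v^{2(s-a)}\bigr)\cdot u^rz_s,\qquad
D'^{\,r}z_s=\prod_{a=0}^{r-1}\bigl(1-v^{2(n-s-a)}\bigr)\cdot z_su^r .
\]
The first expression vanishes for $s<r$, and the second for $s>n-r$. As $1-v^{2b}=v^b[b]/\ep$ and $n(y_r)=n(y'_r)=n-2r$, we obtain
\begin{equation}\label{eq:extreme}
y_r\in g_rz_r+\sum_{e<n(y_r)}\calL^e,\qquad y'_r\in z_{n-r}\,g_r+\sum_{e>-n(y'_r)}\calL^e ,
\end{equation}
where the displayed terms lie in $\calL^{n(y_r)}$ and $\calL^{-n(y'_r)}$ respectively.

\smallskip\noindent
(b) \emph{Two homomorphisms.} The bounds in \eqref{eq:extreme} are additive under products. So a homogeneous $x\in K$ lies in $\sum_{e\le n(x)}\calL^e$, a homogeneous $x\in K'$ lies in $\sum_{e\ge-n(x)}\calL^e$, and in each case the extreme component is multiplicative. Therefore
\[
\pi\colon K\to\calL,\quad x\mapsto x_{[n(x)]},\qquad\qquad
\pi'\colon K'\to\calL,\quad x\mapsto g_{n(x)}\,x_{[-n(x)]}
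\]
are algebra homomorphisms; for $\pi'$ we also use \eqref{eq:g}. By \eqref{eq:extreme} and \eqref{eq:g},
\begin{equation}\label{eq:match}
\pi'(y'_r)=g_{n-2r}\,z_{n-r}\,g_r=g_{n-r}\,z_{n-r}=\pi(y_{n-r}).
\end{equation}

The map $\pi$ preserves weights, and it is injective. Indeed, let $x\in K$ be homogeneous with $\pi(x)=0$. Then $\prod_{e\in S}(L-v^eR)\,x=0$ for a finite set $S$ of integers smaller than $n(x)$. In the basis of Lemma~\ref{lem:basic}\,(ii), the coefficient of $u^{|S|}$ on the left side is $\prod_{e\in S}(v^{n(x)}-v^e)\,x$. Hence $x=0$.

By \eqref{eq:match}, $\tau=\pi^{-1}\circ\pi'$ is now a well-defined homomorphism $K'\to K$ satisfying \eqref{eq:key}. It acts on weights by $s_i$.

\smallskip\noindent
(c) \emph{Extension to $B$.} We have $\tau(D'x)=[\tau(x),u_+]_q$ for $x\in K'$. For $x=y'_r$, both sides equal $[r+1]\,y_{n-r-1}$ by Lemma~\ref{lem:basic}\,(i), and the identity passes to products by \eqref{eq:leibniz}, because $\wt u_+=s_i\wt u$. Thus, for $x\in K'$,
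\[
xu=v^{n(x)}ux+D'x\qquad\text{and}\qquad\tau(x)\,u_+=v^{n(x)}u_+\tau(x)+\tau(D'x).
\]
Using Lemma~\ref{lem:basic}\,(ii), extend $\tau$ linearly to $B$ by $\tau(u^ax)=u_+^a\,\tau(x)$ for $x\in K'$. Then $\tau(bx)=\tau(b)\tau(x)$ for $b\in B$ and $x\in K'$, and the last display gives $\tau(bu)=\tau(b)u_+$. Hence $\tau$ is a homomorphism.
\end{proof}

\section{Braid symmetries on $\hA$}\label{sec:braid}

In this section we deduce \cite[Theorem 3.1]{KKOP24b} from Proposition~\ref{prop:key}. For $i\neq j$, put $m_{i,j}=2,3,4,6$ if $c_{i,j}c_{j,i}=0,1,2,3$ respectively. If $c_{i,j}c_{j,i}\ge4$, there is no braid relation between $i$ and $j$.

\begin{theorem}\label{thm:main}
For every $i\in I$ there are unique algebra automorphisms $T_i$ and $T_i^\star$ of $\hA$ with $T_i(f_{i,m})=f_{i,m+1}$, $T_i^\star(f_{i,m})=f_{i,m-1}$ and, for $j\ne i$,
\begin{align*}
T_i(f_{j,m})&=\sum_{r+s=-c_{i,j}}(-q_i)^sF_{i,m}^{(r)}f_{j,m}F_{i,m}^{(s)},\\
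T_i^\star(f_{j,m})&=\sum_{r+s=-c_{i,j}}(-q_i)^rF_{i,m}^{(r)}f_{j,m}F_{i,m}^{(s)}.
\end{align*}
They have the following properties.
\begin{enumerate}[{\rm(i)}]
\item $T_iT_i^\star=T_i^\star T_i=\id$.
\item If $i\neq j$ and $c_{i,j}c_{j,i}\le3$, then $T_iT_jT_i\cdots=T_jT_iT_j\cdots$, with $m_{i,j}$ factors on each side. The same holds for the $T_i^\star$.
\end{enumerate}
\end{theorem}

\begin{proof}
Uniqueness is clear. We keep the notation of Section~\ref{sec:one}.

\smallskip\noindent
(A) \emph{Existence of $T_i$.} Put $Q_{j,m}=\Sigma^m\tau(F_{j,0})$. By \eqref{eq:gauss} this is the prescribed image of $F_{j,m}$, and its weight is $s_i\wt F_{j,m}$. For fixed $m$, the $Q_{j,m}$ satisfy \eqref{eq:serre} because $\Sigma^m\tau$ is a homomorphism. After a shift, it remains to prove
\[
[Q_{j,0},Q_{k,p}]_q=\delta_{j,k}\,\delta_{p,1}\,\ep_j\qquad(p\ge1).
\]
For $j=k=i$ this is \eqref{eq:boson}. For $k\ne i$, the admissibility of $F_{k,0}$ and Lemma~\ref{lem:basic}\,(i) give $[u,Q_{k,0}]_q=[u_-,Q_{k,0}]_q=0$, that is,
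\begin{equation}\label{eq:two}
[F_{i,m},Q_{k,m}]_q=[F_{i,m-1},Q_{k,m}]_q=0 .
\end{equation}
This settles the cases $j=i\neq k$ with $p=1,2$. Since $Q_{i,m}\in\hA[m+1]$ and $Q_{k,m}\in\hA[m]$ for $k\ne i$, \eqref{eq:far} settles all other cases except $j,k\ne i$ with $p=1$.

In that case put $c=-c_{i,j}$. As $[u,Q_{k,1}]_q=0$ by \eqref{eq:two}, rule \eqref{eq:jacobi} gives
\[
[Q_{j,0},Q_{k,1}]_q=[D^{(c)}F_{j,0},Q_{k,1}]_q=D^{(c)}[F_{j,0},Q_{k,1}]_q .
\]
By \eqref{eq:leibniz} we have $[F_{j,0},\,u_+^aF_{k,1}u_+^b]_q=\delta_{j,k}\,\ep_j\,v^{-ac}u_+^{a+b}$. So the result is $0$ for $j\ne k$. For $j=k$, the shift of \eqref{eq:product} yields
\[
[F_{j,0},Q_{j,1}]_q=\frac{\ep_j}{[c]!}\prod_{a=0}^{c-1}(v^{-c}-v^{c-2a})\cdot u_+^c=\ep_j\,\ep^{-c}v^{-c(c-1)/2}\,u_+^c ,
\]
while $D^{(c)}u_+^c=\ep^cv^{c(c-1)/2}$ by \eqref{eq:power}. So the result is $\ep_j$, as required.

Hence $T_i$ exists as an endomorphism. It restricts to $\tau$ on $\hA[0]$ and commutes with $\Sigma$. It acts on weights by $s_i$, so it preserves $q$-commutators.

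\smallskip\noindent
(B) \emph{The inverse.} The endomorphism $T_i^\star=\star\circ T_i\circ\star$ has the prescribed values on the generators and commutes with $\Sigma$. Clearly $T_iT_i^\star(u)=u$. For $y=F_{j,0}$ with $j\ne i$, we have $T_i^\star(y)=y'_{n(y)}$, and $T_i$ sends this to $y$ by \eqref{eq:key}. Thus $T_iT_i^\star=\id$, and conjugating by $\star$ gives $T_i^\star T_i=\id$.

\smallskip\noindent
(C) \emph{Rank two.} Let $i\ne j$ with $c_{i,j}c_{j,i}\le 3$, and put $h=m_{i,j}$. Let $i_0,i_1,\dots,i_h$ be either of the two sequences alternating between $i$ and $j$. We claim that
\begin{equation}\label{eq:ranktwo}
T_{i_1}\cdots T_{i_{s-1}}(F_{i_s,0})\in\hA[0]\quad(1\le s\le h),\qquad T_{i_1}\cdots T_{i_{h-1}}(F_{i_h,0})=F_{i_0,0}.
\end{equation}
This is clear for $h=2$. Otherwise we may assume that $c_{j,i}=-1$, and we put $c=-c_{i,j}$, $x=F_{i,0}$ and $y=F_{j,0}$. Then $y_r=[x,y_{r-1}]_q/[r]$ and $y'_r=[y'_{r-1},x]_q/[r]$. Formula \eqref{eq:key}, used for $i$ and then for $j$, gives
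\[
T_i(y'_r)=y_{c-r},\qquad T_j(x)=[y,x]_q=y'_1,\qquad T_j(y_1)=T_j([x,y]_q)=x .
\]
It follows that $T_j(y_2)=[y'_1,x]_q/[2]=y'_2$. These rules produce the following table, which proves \eqref{eq:ranktwo}:
\[
\begin{array}{ll}
c=1:& x\Tj y'_1\Ti y,\qquad\qquad\quad\ \ y\Ti y_1\Tj x;\\[1.5ex]
c=2:& x\Tj y'_1\Ti y_1\Tj x,\qquad y\Ti y_2\Tj y'_2\Ti y;\\[1.5ex]
c=3:& x\Tj y'_1\Ti y_2\Tj y'_2\Ti y_1\Tj x,\\[1ex]
& y\Ti y_3\Tj\dfrac{[y'_1,y'_2]_q}{[3]}\Ti\dfrac{[y_2,y_1]_q}{[3]}\Tj\dfrac{[y'_2,x]_q}{[3]}=y'_3\Ti y .
\end{array}
\]

\smallskip\noindent
(D) \emph{The braid relations.} Put $p=i_0$, $l=i_h$ and $W=T_{i_1}\cdots T_{i_{h-1}}$. We must show that $T_pW=WT_l$, and it suffices to compare the values on each $F_{k,0}$. By \eqref{eq:ranktwo}, $W(F_{l,m})=F_{p,m}$ for all $m$. Hence both sides send $F_{l,0}$ to $F_{p,1}$. Exchanging $i$ and $j$ exchanges the two sides of the relation, so this covers both $k=i$ and $k=j$.

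Let $k\ne i,j$ and $z=W(F_{k,0})$. The element $T_{i_1}\cdots T_{i_s}(F_{k,0})$ is a polynomial in $T_{i_1}\cdots T_{i_{s-1}}(F_{i_s,0})$ and $T_{i_1}\cdots T_{i_{s-1}}(F_{k,0})$. So $z\in\hA[0]$, by \eqref{eq:ranktwo} and induction on $s$. The automorphism $W$ acts on weights by the isometry $s_{i_1}\cdots s_{i_{h-1}}$, which sends $\al_l$ to $\al_p$. Thus $q_l=q_p$ and $\langle h_p,\wt z\rangle=n$, where $n=-c_{l,k}$.

Write $D_l$ and $D_p$ for the operator $D$ attached to $l$ and to $p$. Since $W$ preserves $q$-commutators and sends $F_{l,m}$ to $F_{p,m}$, we have $WD_l=D_pW$, and $W$ carries the equations expressing the $l$-admissibility of $F_{k,0}$ to those expressing the $p$-admissibility of $z$. Proposition~\ref{prop:key} therefore applies to $z$ and gives
\[
T_pW(F_{k,0})=T_p(z)=D_p^{(n)}z=W\bigl(D_l^{(n)}F_{k,0}\bigr)=WT_l(F_{k,0}).
\]
This proves (ii) for the $T_i$. The relations for the $T_i^\star$ follow by taking inverses.
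\end{proof}

\begin{remark}
If $\hA$ is defined by \eqref{eq:serre} and \eqref{eq:boson}, the same proof works over any field, for any nonzero $q$ that is not a root of unity.
\end{remark}

\end{document}
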